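# Duality relations between diffusions and birth-death processes without Feynman–Kac terms or sign states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ohkubo's extended duality attaches a birth-death process to a diffusion with polynomial coefficients, at the cost of a Feynman–Kac weight and a sign. The resulting formula can diverge at every positive time. We show that both devices can be removed by changing the duality function. A dense space of test functions, invariant under the generator, carries a regular discrete-state duality if and only if it is a core. The dual can then be taken to be a pure birth process with two species. This covers every stochastic differential equation with polynomial coefficients, degenerate or not, that lives on a compact set or has an exponential Lyapunov function, and it extends to non-polynomial coefficients. One fixed process serves all polynomial equations on compact sets. For a class of elliptic equations we also give an explicit dual with one species.

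## 1. Introduction

A duality relation expresses expectations of one Markov process through those of another [1, 2]. For a diffusion $z_t$, one seeks a discrete-state process $n_t$ and a function $D$ such that

$$\mathbb E_z[D(z_t,n)]=\mathbb E_n[D(z,n_t)]\qquad (t\ge0).\tag{1}$$

The standard example is the Wright–Fisher diffusion, with $D(z,n)=z^n$.

Ohkubo [3] proposed a scheme that produces a discrete-state process from a general diffusion-type equation. It keeps $D=z^n$, and it handles non-conservation of probability by a Feynman–Kac weight and negative rates by a sign state. The derivation is formal, and its range for non-polynomial coefficients is left open. Weighted formulae have been proved under conditions on the coefficients [4, 5]. Some condition is needed, as section 2.2 shows.

The most general weight-free constructions known to us are the Bernstein dualities [6] and their extensions to non-polynomial drifts [7] and to several types [8]. They allow general drifts, but the noise must be of Wright–Fisher or $\Lambda$-Wright–Fisher type. The abstract theory starts from a given dual process [2, 9] or a given duality function [10].

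The present paper determines when a weight-free dual exists.

- **Theorem 1**, the main result, gives a necessary and sufficient condition and produces a two-species pure birth process. Corollary 1 verifies the condition in any dimension, without assumptions on the structure of the noise.
- **Theorem 2** shows that, for polynomial equations on compact sets, the dual process can be chosen independently of the equation.
- **Theorem 3** gives a closed-form dual with one species for a class of elliptic equations, with a sharp threshold for its rate constant.

Two earlier ideas are used. In Theorems 1 and 2 the error of an approximation is cancelled by a random correction, in the spirit of unbiased simulation [11]. Theorem 3 uses polynomials in the generator. Representing solutions by such polynomials is not new: Babin [12] did so for self-adjoint operators with analytic coefficients, and the expansion in [13] for analytic vectors can be read as a duality with a Yule process. What Theorem 3 adds is a duality beyond analytic vectors, together with the threshold.

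Section 2 fixes the notion of duality and shows how the weighted formula fails. Sections 3, 4 and 5 contain the three theorems. Section 6 discusses their scope.

## 2. Conventional and weighted duality

### 2.1. Definition of the duality

We consider the Itô equation in $\mathbb R^d$ and its generator,

$$dz=b(z)\,dt+\sigma(z)\,dW,\qquad L=b\cdot\nabla+\tfrac12\sum_{i,j}a_{ij}\partial_i\partial_j,\qquad a=\sigma\sigma^{T}.\tag{2}$$

We treat $P_tf(z)=\mathbb E_z f(z_t)$ as a strongly continuous semigroup on a Banach space $\mathcal X$, and denote its generator again by $L$. Lemma 1 and Theorems 1 and 3 are stated for an arbitrary strongly continuous semigroup. A *core* is a subspace of $\operatorname{Dom}L$ that is dense in it for the graph norm $\|g\|_L=\|g\|+\|Lg\|$.

Let $Q$ be the generator of a Markov chain on a countable set, with finitely many transitions out of each state. Let $D_n=D(\cdot,n)\in\operatorname{Dom}L$. We call $(Q,D)$ a **regular dual** if:

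- **(R1)** $LD_n=\sum_m Q(n,m)D_m$ for all $n$;
- **(R2)** the chain does not explode, and $\mathbb E_n\sup_{s\le t}\|D_{n_s}\|<\infty$ for all $n$ and $t$.

**Lemma 1.** A regular dual satisfies $P_tD_n=\mathbb E_nD_{n_t}$, which is (1).

*Proof.* Let $\tau_k$ be the exit times from finite sets that increase to the state space. By (R1), $G(s,m)=P_{t-s}D_m$ satisfies $\partial_sG+QG=0$. The stopped chain has finitely many states, so Dynkin's formula gives $P_tD_n=\mathbb E_n G(t\wedge\tau_k,n_{t\wedge\tau_k})$. Let $k\to\infty$, using (R2) and dominated convergence. ∎

### 2.2. Problem settings

Consider the second moment of

$$dz=-z^3dt+dW.\tag{3}$$

The scheme of [3] gives a chain that starts at $n=2$ and has two reactions:

- $n\to n+2$ at rate $n$, with a change of sign;
- $n\to n-2$ at rate $n(n-1)/2$.

The Feynman–Kac term equals the total jump rate. Hence a given sequence of $k$ jumps has weighted probability $t^k/k!$ times the product of its rates.

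Take $j$ births followed by $j+1$ deaths. This sequence ends at $n=0$, has sign $(-1)^j$, and contributes

$$\frac{t^{2j+1}}{(2j+1)!}\cdot 2^jj!\cdot\frac{(2j+2)!}{2^{j+1}}=(j+1)!\;t^{2j+1}.$$

Within each sign class all contributions are non-negative, since $n$ stays even. The signed formula of [3] therefore reads $\infty-\infty$ for every $t>0$ and every initial point, although (3) has moments of all orders.

## 3. Duality with two species

### 3.1. Problem settings and main result

We now prescribe only the space $\mathcal A$ in which the $D_n$ lie, for example the polynomials. A *two-species pure birth process* is a chain on a subset of $\mathbb N^2$ whose only transitions are $n\to n+(1,0)$ and $n\to n+(0,1)$.

**Theorem 1.** Let $\mathcal A\subset\operatorname{Dom}L$ be a dense subspace of $\mathcal X$ of countable dimension, with $L\mathcal A\subset\mathcal A$. The following are equivalent.

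(a) $\mathcal A$ is a core.

(b) There is a regular dual whose functions $D_n$ span $\mathcal A$.

(c) For every sequence $f_0,f_1,\dots$ in $\mathcal A$ there is a regular dual that is a two-species pure birth process, such that all $D_n$ lie in $\mathcal A$, $D_{(0,0)}=f_0$, and each $f_j$ is one of the $D_n$.

If in (c) all $f_j$ lie in an open set $\mathcal U$ with $P_t\mathcal U\subset\mathcal U$ for all $t$, then all $D_n$ can be taken in $\mathcal U$.

Clearly (c) implies (b). Sections 3.2 and 3.3 prove that (a) implies (c), and section 3.4 proves that (b) implies (a).

### 3.2. Derivation of the dual process

The process passes through stages $j=0,1,\dots$. Stage $j$ has two parameters, an integer $M=M_j\ge1$ and a rate $\Lambda=\Lambda_j>0$. It begins on a finite set $F_j$ of sites on a line $n_1+n_2=\ell_j$, with $F_0=\{(0,0)\}$. Number these sites $k=0,\dots,|F_j|-1$ by increasing $n_2$.

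*Separation.* From the $k$-th site the process makes $kM$ steps $(0,1)$ and then $(|F_j|-k)M$ steps $(1,0)$, each at rate $\Lambda$. After any given number of steps the second coordinate is strictly increasing in $k$, so these paths are disjoint. At their ends, the second coordinates differ by at least $M+1$.

*Branching.* Let $v$ be the end of such a path, and put $v_i=v+(0,i)$. For $0\le i<M$ the transitions are

$$v_i\to v_{i+1}\ \text{ at rate }M,\qquad v_i\to v_i+(1,0)\ \text{ at rate }1.$$

A transition of the second kind is followed by $M-i-1$ further steps $(1,0)$, each at rate $\Lambda$.

No two paths merge, and all end on one line $n_1+n_2=\ell_{j+1}$ at sites with $n_1\ge1$. The set $F_{j+1}$ consists of their ends and the new starting site $(0,\ell_{j+1})$. Thus $|F_{j+1}|=|F_j|(M_j+1)+1$.

The time spent on $v_0,\dots,v_{M-1}$ has the law of $\min(T,T')$. Here $T$ is a sum of $M$ independent exponentials of rate $M$, and $T'$ is an independent exponential of rate 1. For $\lambda>0$,

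$$\mathbb E\,e^{-\lambda\min(T,T')}\le(1+\lambda/M)^{-M}+(1+\lambda)^{-1}\le\frac2{1+\lambda}.$$

These times are independent for different stages. Start the process at the beginning of any stage, and let $J_t$ be the number of stages completed by time $t$. Then

$$\mathbb P(J_t\ge j)\le e^{\lambda t}\Big(\frac2{1+\lambda}\Big)^j\qquad\text{for all }\lambda>0.\tag{4}$$

Whatever the parameters, the process therefore does not explode, and $J_t$ has all exponential moments.

### 3.3. Derivation of the duality function

Put $D_{(0,\ell_j)}=f_j$, and write $g_i=D_{v_i}$. Since paths do not merge, (R1) is equivalent to two rules.

1. A step of rate $\Lambda$ changes the value $p$ of $D$ to $p+Lp/\Lambda$.
2. The value at $v_i+(1,0)$ is $g_i+e_i$, where $e_i=Lg_i-M(g_{i+1}-g_i)$.

Both rules preserve $\mathcal A$, and they leave $g_1,\dots,g_M\in\mathcal A$ free. We use this freedom to obtain (R2).

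Let $C_0=\sup_{t\le1}\|P_t\|$. For $g\in\mathcal A$ put $u_i=P_{i/M}\,g$. Taylor's formula gives $\|Lu_i-M(u_{i+1}-u_i)\|\le C_0\|L^2g\|/(2M)$, and so

$$\|e_i\|\le\frac{C_0\|L^2g\|}{2M}+(2M+1)\max_{0\le l\le M}\|g_l-u_l\|_L.\tag{5}$$

Suppose that $D$ has been defined on $F_j$. Let $g$ range over its finitely many values there, and fix $\varepsilon\in(0,1]$. We make three choices in order.

First, choose $M$ so that $C_0\|L^2g\|/(2M)\le\varepsilon/4$ for every such $g$.

Second, use the core property to choose $g_1,\dots,g_M\in\mathcal A$, for each site of $F_j$, with $\|g_i-u_i\|_L\le\varepsilon/(8M+8)$. If $g_0$ were equal to $g$, then (5) would give $\|g_i+e_i-u_i\|\le\varepsilon/2$.

Third, choose $\Lambda$. Each of the finitely many values in the stage is a polynomial in $1/\Lambda$ with coefficients in $\mathcal A$. As $\Lambda\to\infty$, it tends to $g$, to some $g_i$, or to some $g_i+e_i$ computed with $g_0=g$. For large $\Lambda$, every value in the stage that descends from $g$ is therefore within $\varepsilon$ of the compact set $\{P_tg:0\le t\le1\}$.

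In particular, these values have norm at most $C_0\|g\|+1$. Starting from $n\in F_j$ we obtain

$$\sup_{s\le t}\|D_{n_s}\|\le(C_0+1)^{J_t+1}(1+\|D_n\|),$$

which is integrable by (4). From any other site, only finitely many sites can be visited before the next stage begins. Hence (R2) holds everywhere.

Finally, if $g\in\mathcal U$, the compact set above lies in $\mathcal U$. A small enough $\varepsilon$ then keeps the whole stage in $\mathcal U$. This proves (c) and the last assertion of the theorem.

### 3.4. Necessity of the core property

Assume (b). Let $\overline{\mathcal A}$ be the closure of $\mathcal A$ in the graph norm, and put $I_t=\int_0^tP_s\,ds$. With $\tau_k$ as in Lemma 1, (R1) and Dynkin's formula give

$$h_k:=\mathbb E_n\int_0^{t\wedge\tau_k}D_{n_s}\,ds\in\mathcal A,\qquad Lh_k=\mathbb E_nD_{n_{t\wedge\tau_k}}-D_n.$$

By (R2) and Lemma 1, $h_k\to I_tD_n$ and $Lh_k\to P_tD_n-D_n=LI_tD_n$. Thus $I_tD_n\in\overline{\mathcal A}$.

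The operator $I_t$ is bounded from $\mathcal X$ to $(\operatorname{Dom}L,\|\cdot\|_L)$, and $\mathcal A$ is dense. Hence $I_t\mathcal X\subset\overline{\mathcal A}$. For $g\in\operatorname{Dom}L$ we have $t^{-1}I_tg\to g$ in the graph norm as $t\to0$. So $\overline{\mathcal A}=\operatorname{Dom}L$, and Theorem 1 is proved. ∎

### 3.5. Stochastic differential equations

Let $b$ and $\sigma$ be smooth, and suppose that they and all their derivatives grow at most polynomially. Let $\mathcal A$ be the algebra generated by the polynomials, the functions $b_i$ and $a_{ij}$, and all their derivatives. It has countable dimension and is invariant under $L$.

For polynomial coefficients, $\mathcal A$ is the space of polynomials. For the example $dz=\sin z\,dt+dW$ of [3], it is $\mathbb R[z,\sin z,\cos z]$.

**Corollary 1.** Assume one of the following.

(i) The state space is a compact set $K$ that solutions of (2) do not leave.

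(ii) The state space is $\mathbb R^d$, and some $V\in C^2$ satisfies $V\ge e^{\epsilon|z|}$ and $LV\le\omega V$ with $\epsilon,\omega>0$.

Then (1) holds for all $z$, $n$ and $t$, with a two-species pure birth process and functions $D_n\in\mathcal A$ that include all monomials. In case (i), given $f\in\mathcal A$ with $0<f<1$ on $K$, one can instead arrange that $D_{(0,0)}=f$ and $0<D_n<1$ on $K$ for all $n$.

*Proof of (i).* Take $\mathcal X=C(K)$. Let $\Omega$ be a closed cube with $K$ in its interior, and write $|\cdot|_k$ for the norm of $C^k(\Omega)$. Multiply $b$ and $\sigma$ by a smooth cut-off that equals 1 on $K$ and is supported in the interior of $\Omega$. The resulting semigroup $\widetilde P_t$ agrees with $P_t$ on $K$. By the smoothness of stochastic flows [14],

$$|\widetilde P_tg|_k\le C_k|g|_k\qquad(0\le t\le1).\tag{6}$$

The restrictions to $K$ of smooth functions thus form a dense $P_t$-invariant subspace of $\operatorname{Dom}L$, which is a core [2, Proposition 1.3.3]. Polynomials are dense in $C^2(\Omega)$, so $\mathcal A$ is a core too. Apply Theorem 1, with $\mathcal U=\{g:0<g<1\}$ for the last claim.

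*Proof of (ii).* Let $\mathcal X$ be the space of continuous $g$ with $g/V\to0$ at infinity, normed by $\sup|g|/V$. We first show that $(\lambda-L)\mathcal A$ is dense for $\lambda>\max(1,\omega)$.

Let $\mu$ be a signed measure with $\int V\,d|\mu|<\infty$ that annihilates this space. The function $\xi\mapsto\mu((\lambda-L)e^{i\xi\cdot z})$ is holomorphic for $|\operatorname{Im}\xi|<\epsilon$, and all its derivatives vanish at 0. It is therefore zero. By Fourier inversion, $\mu((\lambda-L)u)=0$ for every $u\in C_c^\infty$.

Fix $\phi\in C_c^\infty$. Take a smooth $\chi$ with $0\le\chi\le1$, $\chi=1$ on $\{|z|\le1\}$, and $\{\chi>0\}=\{|z|<2\}$. Put $\psi=\chi(\cdot/r)^4$, where $r\ge1$ is so large that $\psi=1$ on the support of $\phi$. Let $P^r_t$ be the semigroup of the equation with coefficients $\psi b$ and $\psi^{1/2}\sigma$. Then $u_t=P^r_t\phi$ is smooth, vanishes for $|z|\ge2r$, and satisfies

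$$\partial_tu_t=\psi Lu_t=P^r_t(L\phi).$$

There are constants $C,q\ge1$ such that $|L\psi|\le(A\psi)^{1/2}$ with $A=Cr^q$. The function $w=A\psi/(1+A\psi)$ is concave in $\psi$, so

$$\psi Lw\le w\,\frac{L\psi}{1+A\psi}\le w,\qquad\text{and hence}\qquad P^r_tw\le e^tw\le e^tA\psi.$$

Since $|L\phi|\le2\|L\phi\|_\infty w$, we obtain $|Lu_t|\le2Ae^t\|L\phi\|_\infty$ where $\psi>0$. Elsewhere $Lu_t=0$. Now integrate the identity

$$\frac d{dt}\big[e^{-\lambda t}\mu(u_t)\big]=e^{-\lambda t}\mu\big((\psi-1)Lu_t\big)$$

over $t\ge0$. This gives

$$|\mu(\phi)|\le\frac{2Cr^q\|L\phi\|_\infty}{\lambda-1}\,|\mu|(\{|z|>r\}).$$

The right side tends to 0 as $r\to\infty$. Thus $\mu=0$, so $(\lambda-L)\mathcal A$ and $\mathcal A$ are dense.

Next, let $g\in\mathcal A$. After a change of sign, $g-\|g\|V$ attains the maximum 0 at some $z_0$, so $Lg(z_0)\le\omega g(z_0)$. Hence $L-\omega$ is dissipative on $\mathcal A$. By the Lumer–Phillips theorem, the closure of $L|_{\mathcal A}$ generates a strongly continuous semigroup.

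It remains to identify this semigroup. The Lyapunov condition gives non-explosion and $\mathbb E_zV(z_t)\le e^{\omega t}V(z)$. Itô's formula then gives $\int_0^\infty e^{-\lambda t}P_t(\lambda-L)g\,dt=g$ for $g\in\mathcal A$. By density of the range, the two semigroups have the same Laplace transform and so coincide. Theorem 1 applies. ∎

Condition (ii) holds whenever $\sigma$ is bounded and $(z-z_*)\cdot b(z)\le C(1+|z|)$ for some $z_*$. One takes $V$ proportional to $\exp\sqrt{1+|z-z_*|^2}$. This covers equation (3) and the sine drift. It also covers the Lorenz system and the van der Pol oscillator in Liénard form, with additive noise of any rank.

Theorem 1 also applies on $[0,1]$ to all polynomials $a,b$ with $a\ge0$, $a(0)=a(1)=0$ and $b(0)\ge0\ge b(1)$. There the core property follows from [2, Theorem 8.2.1].

## 4. Duality with a fixed process

### 4.1. Problem settings

In section 3 the parameters depend on the equation. For polynomial equations on compact sets they can be fixed once and for all.

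**Theorem 2.** Let $n_t$ be the process of section 3.2 with $M_j=2^{33^j}$ and $\Lambda_j=M_j^{27}$. Take any equation (2) with polynomial $b$ and $\sigma$, in any dimension, any compact invariant set $K$, and any polynomial $f$. Then there are polynomials $D_n$, uniformly bounded on $K$, such that $D_{(0,0)}=f$ and (1) holds on $K$ for all $n$ and $t$.

### 4.2. Duality

*Proof.* Put $f_0=f$ and $f_j=0$ for $j\ge1$. We keep the notation of Corollary 1(i), so that $\|\cdot\|$ is the supremum norm on $K$. Constants $C$ do not depend on $j$.

Let $B_m$ be the tensor-product Bernstein operator of degree $m$ on $\Omega$. It satisfies $|B_mu-u|_2\le C|u|_4/m$, by the one-dimensional estimate of [15] applied in each coordinate. In a stage with $M=M_j$, use the two rules of section 3.3 with

$$g_i=B_{M^2}\widetilde P_{i/M}\,g_0\qquad(1\le i\le M).$$

By (4) and Lemma 1, it suffices to show that $\sup_n\|D_n\|<\infty$.

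We have $|F_j|\le\prod_{i<j}M_i^2\le M$. So each run of steps of rate $\Lambda$ in the stage has length at most $M^2$. Each step raises the degree by a bounded amount, and by induction all values in the stage have degree at most $CM^2$. For such polynomials, Markov's inequality on $\Omega$ gives

$$|Lp|_0\le CM^8|p|_0,\qquad|p|_4\le CM^{16}|p|_0.$$

A run therefore changes $p$ into some $p'$ with

$$|p'-p|_4\le CM^{16}\big[(1+CM^{-19})^{M^2}-1\big]|p|_0\le C|p|_0/M.\tag{7}$$

Let $g$ be a value on $F_j$, let $g_0$ be the value after separation, and put $u_i=\widetilde P_{i/M}g_0$. By (6) and (7),

$$|u_i|_4\le C|g|_4,\qquad|g_i-u_i|_2\le C|g|_4/M^2,\qquad|u_{i+1}-u_i|_0\le C|g|_4/M.$$

Hence $|e_i|_0\le C|g|_4$ on the cube. On $K$, inequality (5) with $g_0$ in place of $g$ gives the better bound $\|e_i\|\le C|g|_4/M$. Using (7) once more, every value $p$ in the stage that descends from $g$ satisfies

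$$|p|_4\le CM^{16}|g|_4,\qquad\|p\|\le\|g\|+C|g|_4/M.$$

The first inequality shows that, on $F_j$,

$$|g|_4\le C^j|f|_4\prod_{i<j}M_i^{16}\le C^j|f|_4M_j^{1/2}.$$

The second then gives $\sup_n\|D_n\|\le\|f\|+|f|_4\sum_jC^{j+1}M_j^{-1/2}<\infty$. ∎

## 5. Duality with one species

### 5.1. Problem settings

For a birth-death process on $\mathbb N$ with $D_0=f$, condition (R1) forces $D_n$ to be a polynomial in $L$ applied to $f$, at every state reachable from 0. This can be too restrictive.

For example, take

$$L=w^4(x\partial_y-y\partial_x),\qquad f=x,\qquad V=\exp\Big(\tfrac12\sqrt{1+x^2+y^2+w^2}\Big).$$

Corollary 1(ii) applies, since $LV=0$. Stieltjes' measure $\mu=w^3e^{-w}\sin w\,dw$ on the half-line $\{(1,0,w):w>0\}$ is a bounded functional on $\mathcal X$. It annihilates every $w^{4k}$, and hence every $L^kf$. But $\mu(P_tf)=\int\cos(tw^4)\,d\mu$ is not identically zero, by uniqueness of the cosine transform. So in this space there is no regular one-species dual with $D_0=f$.

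One species does suffice when the spectrum lies inside a parabola and $\|L^kf\|$ does not grow too fast. Let $\mathcal X$ be complex, and assume:

**(H)** For some $h>0$, the resolvent $(\zeta^2-L)^{-1}$ exists and is uniformly bounded for $\operatorname{Re}\zeta\ge h$.

For $\kappa>0$, consider the process

$$n\to n+1\ \text{ at rate }\kappa(n+1)^2,\qquad n\to n-1\ \text{ at rate }\kappa n^2,\tag{8}$$

and the polynomials

$$p_n(x)=\sum_{k=0}^n\binom nk\frac1{k!^2}\prod_{j=0}^{k-1}\big(x-j(j+1)\big).$$

These are continuous dual Hahn polynomials. Their connection with quadratic rates is classical [16].

**Theorem 3.** Assume (H). Let $f\in\bigcap_k\operatorname{Dom}L^k$, and put

$$\kappa_*=\frac{\pi^2}4\limsup_{k\to\infty}\Big(\frac{\|L^kf\|}{(2k)!}\Big)^{1/k}.$$

If $\kappa>\kappa_*$, then (8) with $D_n=p_n(L/\kappa)f$ is a regular dual, and $\|D_n\|\le C(n+1)^{2+h/\sqrt\kappa}$. If $\kappa<\kappa_*$, no function with $D_0=f$ makes (8) a regular dual.

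### 5.2. Duality

*Step 1: the process.* Let $Q_1$ be the generator of (8) for $\kappa=1$. Pascal's rule gives

$$Q_1\binom nk=k(k+1)\binom nk+k^2\binom n{k-1}.$$

Hence $n\mapsto p_n(x)$ is an eigenfunction of $Q_1$ with eigenvalue $x$. So $D_n=p_n(L/\kappa)f$ is the unique solution of (R1) with $D_0=f$.

For integers $k,n\ge1$,

$$\binom nk\le p_n(k(k+1))=\sum_{i\le k}\binom ni\binom ki\binom{k+i}i\le(8n)^k.$$

Let $T_n$ be the hitting time of $n$. For $m\le n$, optional stopping gives

$$\mathbb E_me^{-\kappa k(k+1)T_n}=\frac{p_m(k(k+1))}{p_n(k(k+1))}.$$

Thus $\mathbb P_m(T_n\le t)=O(n^{-k})$ for every $k$. Any polynomial bound on $\|D_n\|$ therefore implies (R2). Taking $k=\lceil\kappa^{-1}\log 8n\rceil$, we also get

$$\mathbb P_0(T_n\le1)\ge(8n)^{-k}-e^{-\kappa k(k+1)}\ge\tfrac12(8n)^{-k}=e^{-o(n)}.\tag{9}$$

*Step 2: a scalar bound.* Let $\mathsf P_\nu$ be the Legendre function. Its hypergeometric series and Laplace's integral [17, section 15.23] give, for small $y$,

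$$\sum_np_n(\nu(\nu+1))y^n=\frac1{1-y}\mathsf P_\nu\Big(\frac{1+y}{1-y}\Big)=\frac1{\pi(1-y)}\int_0^\pi\Big(\eta\cos^2\frac\theta2+\eta^{-1}\sin^2\frac\theta2\Big)^\nu d\theta,$$

where $\eta=(1+\sqrt y)/(1-\sqrt y)$. For $|y|<1$, the bracket has real part at least $(1-|y|)/4$ and modulus at most $4/(1-|y|)$. The integral is even in $\sqrt y$, so it is holomorphic in the unit disc. Cauchy's estimate on $|y|=(n+1)/(n+2)$ yields

$$|p_n(\nu(\nu+1))|\le e\,(n+2)(4n+8)^{|\operatorname{Re}\nu|}e^{\pi|\operatorname{Im}\nu|/2}.$$

The equation $\nu(\nu+1)=\zeta^2/\kappa$ has a root within distance 1 of $\zeta/\sqrt\kappa$. For $\zeta=h+i\tau$ it follows that

$$|p_n(\zeta^2/\kappa)|\le C(n+1)^{2+h/\sqrt\kappa}\,e^{\pi|\tau|/(2\sqrt\kappa)}.\tag{10}$$

*Step 3: sufficiency.* Let $\kappa>\kappa_*$, and choose $r$ with $\pi/(2\sqrt\kappa)<r<\pi/(2\sqrt{\kappa_*})$. Put $\zeta_j=(j+\frac12)\pi/r$, fix $J$ with $\zeta_J>h$, and define

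$$\Phi_N(x)=\prod_{j=J}^N(1-x/\zeta_j^2).$$

The coefficients of $\Phi_N$ are bounded in modulus by those of $\cosh(r\sqrt x)$. Hence, uniformly in $N$,

$$\|\Phi_N(L)f\|\le\sum_k\frac{r^{2k}\|L^kf\|}{(2k)!}<\infty.$$

Let $\Gamma$ be the parabola $\{\zeta^2:\operatorname{Re}\zeta=h\}$, suitably oriented. The zeros of $\Phi_N$ lie in the region covered by (H). When $\deg\Phi_N\ge n+2$, partial fractions and the residue theorem give

$$D_n=\frac1{2\pi i}\int_\Gamma\frac{p_n(x/\kappa)}{\Phi_N(x)}(x-L)^{-1}\Phi_N(L)f\,dx.$$

Consequently, with $C$ independent of $n$ and $N$,

$$\|D_n\|\le C\int_{\mathbb R}\frac{|p_n(\zeta^2/\kappa)|}{|\Phi_N(\zeta^2)|}\,|\zeta|\,d\tau,\qquad\zeta=h+i\tau.$$

On this line $|1-\zeta^2/\zeta_j^2|\ge1-h^2/\zeta_j^2$ for $j\ge J$, and the product of these lower bounds is positive. Dominated convergence therefore allows $N\to\infty$. The limiting denominator is

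$$\Big|\cos(r\zeta)\Big/\prod_{j<J}(1-\zeta^2/\zeta_j^2)\Big|.$$

It has no zero on the line and is at least $c|\zeta|^{-2J}e^{r|\tau|}$. Inserting (10) proves the bound on $\|D_n\|$.

*Step 4: necessity.* If the dual is regular, then (R2) and (9) give $\|D_n\|\le e^{o(n)}$. The polynomials $p_n(-\frac14-\tau^2)$ are orthonormal on $\tau>0$ for the density $2\pi\tau\sinh\pi\tau/\cosh^2\pi\tau$; see [18, section 9.3], with all three parameters equal to $\frac12$. Since $Q_1$ is symmetric,

$$\sum_nQ_1^k(0,n)^2=Q_1^{2k}(0,0)=\int_0^\infty(\tfrac14+\tau^2)^{2k}\,\frac{2\pi\tau\sinh\pi\tau}{\cosh^2\pi\tau}\,d\tau\le\frac{C(4k+1)!}{\pi^{4k}}.$$

Now $L^kf=\kappa^k\sum_{n\le k}Q_1^k(0,n)D_n$ and $(4k)!\le16^k(2k)!^2$. Hence $\|L^kf\|\le e^{o(k)}(4\kappa/\pi^2)^k(2k)!$, that is, $\kappa_*\le\kappa$. ∎

### 5.3. Elliptic equations

**Corollary 2.** Let $a$ be uniformly elliptic on $\mathbb R^d$. Suppose that $b+\frac12a\nabla U$ is bounded for some smooth $U\ge\max(1,c|z|)$ with $c>0$. Suppose also that $a$, $b$ and $f$ extend holomorphically to the polydisc of a fixed radius around each real $z$, and are bounded there by $C$, $CU(z)$ and $CU(z)^q$ respectively, for fixed $C$ and $q$. Then, for all large $\kappa$, relation (1) holds for all $z$, $n$ and $t$, with the process (8) and $D_n=p_n(L/\kappa)f$.

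*Proof.* Take $\mathcal X=L^2(e^{-U}dz)$. We can write

$$Lg=\tfrac12e^U\nabla\cdot(e^{-U}a\nabla g)+\tilde b\cdot\nabla g$$

with $\tilde b$ bounded. For a unit vector $g\in C_c^\infty$ this gives $\langle Lg,g\rangle=-E+\beta$, where $E\ge0$ and $|\beta|\le C\sqrt E$. For $\operatorname{Re}\zeta\ge h\ge2C$,

$$|\zeta^2+E-\beta|\ge h\sqrt{h^2+E}-C\sqrt E\ge h^2/2.$$

The operator associated with the closure of this form therefore satisfies (H), by the numerical-range bound on the resolvent [19, chapters V and VI]. Its resolvent is the limit of the Dirichlet resolvents on increasing balls, so it generates the transition semigroup up to explosion. There is no explosion, because 1 lies in its domain and $L1=0$.

Cauchy's estimates on $k$ nested polydiscs give

$$|L^kf(z)|\le C\big(Ck^2+CkU(z)\big)^kU(z)^q.$$

The gradient of $L^kf$ is likewise bounded by a power of $U$, so cutting off shows that each $L^kf$ lies in the domain. Since $\|U^j\|\le C^{j+1}j!$, we get $\|L^kf\|\le C^{k+1}(2k)!$. Thus $\kappa_*<\infty$, and Theorem 3 gives (1) for almost every $z$.

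Each $L^jf$ has the same $\kappa_*$, so each $\|L^jD_n\|$ grows polynomially in $n$. By interior elliptic estimates, so does $D_n(z)$, locally uniformly in $z$. The right side of (1) is therefore continuous in $z$. The left side is continuous by interior parabolic regularity, so (1) holds everywhere. ∎

Equation (3) is covered with $U=1+z^4/2$, and the sine drift with $U=\sqrt{1+z^2}$. In particular, the divergent formula of section 2.2 is replaced by $\mathbb E_z[z_t^2]=\mathbb E_0[D_{n_t}(z)]$, where

$$D_0=z^2,\qquad\kappa(n+1)^2(D_{n+1}-D_n)=\kappa n^2(D_n-D_{n-1})+\tfrac12D_n''-z^3D_n'.$$

The random variable $D_{n_t}(z)$ has finite moments of all orders.

## 6. Discussions

Theorem 1 reduces the existence of a regular discrete-state dual to the core property. Corollary 1 verifies that property for polynomial equations under a stability assumption alone. It also gives a rigorous range of validity for non-polynomial coefficients, in the same algebra of auxiliary variables that was suggested in [3].

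The price is that the duality function is no longer $z^n$ and depends on the equation. The two-species duals also lack the genealogical meaning of the Bernstein duals [6–8], and we draw no conclusions from them about long-time behaviour.

The proof of Theorem 1 uses $P_t$, but a dual can be found without knowing it. Suppose that the polynomial equation, the polynomial $f$ and a compact semialgebraic invariant set $K$ are given by rational data, with $0<f<1$ on $K$. At each stage, enumerate integers $M,\Lambda$ and rational polynomials $g_i$ until all values of the stage lie strictly between 0 and 1 on $K$. This test is decidable by Tarski's theorem, and section 3.3 shows that the search ends. By (4), only finitely many stages are needed up to time $t$. The result is an unbiased estimator of $\mathbb E_zf(z_t)$ with values in $(0,1)$, for all $z\in K$ at once.

We claim no bound on the cost of this search, and the rates in Theorem 2 are far too large for simulation. The dual of section 5 is better suited to computation, since it makes finitely many jumps in expectation and has an explicit recursion. We have not decided the case $\kappa=\kappa_*$, nor whether an equally simple process exists for all degenerate polynomial equations.

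## References

1. Liggett T M 1985 *Interacting Particle Systems* (Springer)
2. Ethier S N and Kurtz T G 1986 *Markov Processes: Characterization and Convergence* (Wiley)
3. Ohkubo J 2013 Extended duality relations between birth-death processes and partial differential equations, arXiv:1304.4293
4. Athreya S and Tribe R 2000 Uniqueness for a class of one-dimensional stochastic PDEs using moment duality *Ann. Probab.* **28** 1711
5. Cuchiero C, Svaluto-Ferro S and Teichmann J 2023 Signature SDEs from an affine and polynomial perspective, arXiv:2302.01362
6. Cordero F, Hummel S and Schertzer E 2019 General selection models: Bernstein duality and minimal ancestral structures, arXiv:1903.06731
7. Koskela J, Łatuszyński K and Spanò D 2024 Bernoulli factories and duality in Wright–Fisher and Allen–Cahn models of population genetics *Theor. Popul. Biol.* **156** 40
8. Hummel S 2026 Multi-type Λ-Wright–Fisher processes with polynomial drift: Bernstein duality, long-term behaviour, and simulation of moments, arXiv:2610.14831
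9. Depperschmidt A, Greven A and Pfaffelhuber P 2019 Duality and the well-posedness of a martingale problem, arXiv:1904.01564
10. Jansen S and Kurt N 2014 On the notion(s) of duality for Markov processes *Probab. Surv.* **11** 59
11. Rhee C-H and Glynn P W 2015 Unbiased estimation with square root convergence for SDE models *Oper. Res.* **63** 1026
12. Babin A V 1985 Construction and investigation of solutions of differential equations by methods in the theory of approximation of functions *Math. USSR-Sb.* **51** 141
13. Belomestny D, Kampen J and Schoenmakers J 2008 Holomorphic transforms with application to affine processes, arXiv:0807.1289
14. Kunita H 1990 *Stochastic Flows and Stochastic Differential Equations* (Cambridge University Press)
15. Floater M S 2005 On the convergence of derivatives of Bernstein approximation *J. Approx. Theory* **134** 130
16. Ismail M E H, Letessier J and Valent G 1989 Quadratic birth and death processes and associated continuous dual Hahn polynomials *SIAM J. Math. Anal.* **20** 727
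17. Whittaker E T and Watson G N 1927 *A Course of Modern Analysis* 4th edn (Cambridge University Press)
18. Koekoek R, Lesky P A and Swarttouw R F 2010 *Hypergeometric Orthogonal Polynomials and Their q-Analogues* (Springer)
19. Kato T 1976 *Perturbation Theory for Linear Operators* 2nd edn (Springer)
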